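\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{Graphon hitting times: a short proof for connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sample a graph from a connected graphon $W$ whose types of degree at most $t$ have measure $o(t)$, and reveal its edges in a uniformly random order. Gacit\'ua Fuentes, Kiwi and Pavez-Sign\'e proved that, asymptotically almost surely, the edge that removes the last isolated vertex also makes the graph connected. We give a short, self-contained proof of this theorem. It rests on one observation: if we erase the edges inside a component of a graph without isolated vertices, that component becomes the set of isolated vertices, and a growing graph has at most one such set of each size. As a result, we need no estimate for the moments of the number of isolated vertices and no critical window. The same argument proves the conjecture of these authors on $K$-connectivity.
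\end{abstract}

\section{Introduction}\label{sec:intro}

Isolated vertices govern the connectivity of the binomial random graph $G(n,p)$. By the work of Erd\H{o}s and R\'enyi~\cite{ER}, for fixed $\eps>0$ this graph asymptotically almost surely (a.a.s.) has an isolated vertex if $p\le(1-\eps)\frac{\log n}{n}$, and is a.a.s.\ connected if $p\ge(1+\eps)\frac{\log n}{n}$.

This paper concerns an inhomogeneous version of the model. A \emph{graphon} is a symmetric measurable function $W\colon[0,1]^2\to[0,1]$. To generate the random graph $G(n,W)$ on $[n]$, give the vertices independent uniform \emph{types} $X_1,\dots,X_n\in[0,1]$, and then join each pair $ij$ independently with probability $W(X_i,X_j)$. Changing $W$ on a null set does not affect the model, so we take $W$ to be Borel. With $\lambda$ denoting Lebesgue measure, the degree function of $W$ and its lower tail are
\[
d_W(x):=\int_0^1W(x,y)\,dy
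\qquad\text{and}\qquad
g_W(t):=\lambda\big(\{x:d_W(x)\le t\}\big).
\]
The graphon is \emph{connected} if $\int_{B\times([0,1]\setminus B)}W>0$ for every measurable $B\subseteq[0,1]$ with $0<\lambda(B)<1$. Following work of Devroye and Fraiman~\cite{DF} on a sparser model, Hladk\'y and Viswanathan~\cite{HV} showed that $G(n,W)$ is a.a.s.\ connected exactly when $W$ is connected and $g_W(t)/t\to0$ as $t\to0$.

\subsection{The random graph process and hitting times}

Bollob\'as and Thomason~\cite{BT} proved that if the edges of $K_n$ are added in a uniformly random order, then for each fixed $K$ the graph a.a.s.\ becomes $K$-connected at the step when its minimum degree reaches $K$. Similar results hold for other host graphs. See Diskin and Krivelevich~\cite{DK} for a short proof for the hypercube when $K=1$, and Diskin and Geisler~\cite{DG} for regular graphs with suitable expansion.

In the \emph{$W$-random graph process} the host graph is $G\sim G(n,W)$. We order $E(G)$ uniformly at random and write $G_m$ for the graph on $[n]$ formed by the first $m$ edges. Let $\tau_K(W)$, $\tau_{\mathrm{conn}}(W)$ and $\tau_{K\text{-}\mathrm{conn}}(W)$ be the least $m$ for which $G_m$ has minimum degree at least $K$, is connected, and is $K$-connected, respectively. Each is $+\infty$ if there is no such $m$. The main theorem of~\cite{GKP} is the following.

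\begin{theorem}[Gacit\'ua Fuentes, Kiwi and Pavez-Sign\'e {\cite[Theorem 1.4]{GKP}}]\label{thm:main}
If $W$ is a connected graphon and $\lim_{t\to0}g_W(t)/t=0$, then
\[
\lim_{n\to\infty}\PP\big(\tau_{\mathrm{conn}}(W)=\tau_1(W)<+\infty\big)=1.
\]
\end{theorem}

The proof in~\cite{GKP}, which is the only earlier one we know of, follows the classical plan. It first selects a time at which the expected number of isolated vertices grows very slowly. At that time it finds the asymptotics of the factorial moments of this number, uniformly up to a growing order, and excludes non-trivial components in four ranges of sizes. It then obtains from~\cite{HV} a later time at which the graph is connected, and shows that no two of the isolated vertices are joined in between. The factorial moments are the delicate part, because the hypotheses say little about where the transition occurs or how wide it is.

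\subsection{Our contributions}

We prove Theorem~\ref{thm:main} without locating the transition. Let the edges arrive at uniform times in $[0,1]$, and let $T$ be the time at which the last isolated vertex disappears. To exclude a component of order $k$ at time $T$, we compare $T$ with $\eps/k$, where $\eps$ is a small constant.
\begin{itemize}
\item Up to time $\eps/k$, a $k$-set is much less likely to span a connected graph than to span no edge. Erasing the edges inside a component at time $T$ makes it the set of isolated vertices. Only one $k$-set can play that role during the whole process, so the union bound over all $k$-sets costs nothing.
\item By time $\eps/k$, every $k$-set is likely to have an outside neighbor, provided $k/n$ is small. This is a first-moment calculation.
\end{itemize}
Only components of linear order remain, and these are excluded by the connectedness of $W$. The argument uses no factorial moments and no sprinkling. It also does not use the connectivity theorem of~\cite{HV}, whose sufficiency part it reproves.

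Replacing ``isolated'' by ``of degree less than $K$'' gives a stronger result, which confirms \cite[Conjecture~5.1]{GKP}.

\begin{theorem}\label{thm:K}
If $W$ is a connected graphon and $\lim_{t\to0}g_W(t)/t=0$, then for every fixed $K\ge1$,
\[
\lim_{n\to\infty}\PP\big(\tau_{K\text{-}\mathrm{conn}}(W)=\tau_K(W)<+\infty\big)=1.
\]
\end{theorem}

Several ingredients come from earlier work. The proof of \cite[Lemma~4.8]{GKP} already uses Cayley's formula to compare a component with a set of isolated vertices. It does so at one fixed time, which is what leads to factorial moments. Our new step is to make the comparison over the whole process, where the relevant events are disjoint, and to let the cutoff time depend on $k$. The disjointness has the same source as in Lubell's proof of Sperner's theorem~\cite{Lubell}: a chain contains at most one set of each size. Our first-moment calculation is the one in \cite[Lemmas~3.1 and~4.8]{GKP}, carried out at time $\eps/k$. The bound for cuts of linear order is a version of a theorem of Janson~\cite[Theorem~1.10(i)]{Janson}, and we include a direct proof.

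\subsection{Organization}

Section~\ref{sec:process} proves Theorem~\ref{thm:main}, and Section~\ref{sec:K} proves Theorem~\ref{thm:K}. Section~\ref{sec:discussion} treats a related process and mentions open problems. The appendix proves the bound for cuts of linear order.

\section{The $W$-random graph process}\label{sec:process}

We use the standard thinning coupling, as does~\cite{GKP}. Take independent uniform variables $X_i$ and $U_{ij}=U_{ji}$ in $[0,1]$, for distinct $i,j\in\mathbb N$, and put $w_{ij}:=W(X_i,X_j)$. For $0\le p\le1$, let $H_p$ be the graph on $[n]$ whose edges are the pairs with $U_{ij}\le pw_{ij}$. Then $H_1\sim G(n,W)$. Given the types and $H_1$, the arrival times $U_{ij}/w_{ij}$ of the edges of $H_1$ are independent and uniform on $[0,1]$. So as $p$ increases, $H_p$ runs through the $W$-random graph process one edge at a time.

Given the types, different pairs evolve independently, and
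\begin{equation}\label{eq:edge}
\PP\big(ij\in E(H_p)\mid X_1,X_2,\dots\big)\le p,
\qquad
\PP\big(ij\notin E(H_p)\mid X_1,X_2,\dots\big)\le e^{-pw_{ij}}.
\end{equation}
For $A\subseteq[n]$, let $N_p(A)$ be the set of vertices outside $A$ that have a neighbor in $A$ in $H_p$. This set grows with $p$.

\subsection{Components at early times}

The first lemma is the key step. It holds for every graphon.

\begin{lemma}\label{lem:early}
Let $0<\eps\le1/4$ and $2\le k\le n$. The probability that, for some $p\le\eps/k$, the graph $H_p$ has a component of order $k$ and no isolated vertex is at most $(2\eps)^{k-1}$.
\end{lemma}

\begin{proof}
Put $q:=\eps/k$ and condition on the types throughout. For a $k$-set $A$, let $H_p^A$ be $H_p$ with the edges inside $A$ erased, and define the event
\[
\mathcal E_A:=\{\text{for some $p\le q$, the set of isolated vertices of $H_p^A$ is exactly $A$}\}.
\]
It does not depend on the pairs inside $A$, so it is independent of $H_q[A]$.

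If $\mathcal E_A$ holds and $H_q[A]$ has no edge, then $A$ is the set of isolated vertices of some $H_p$. That set only shrinks as $p$ grows, so this happens for at most one $k$-set $A$. By~\eqref{eq:edge} and Bernoulli's inequality, $H_q[A]$ has no edge with probability at least $(1-q)^{\binom k2}\ge(1-\eps)^{(k-1)/2}\ge2^{-(k-1)}$. Hence
\begin{equation}\label{eq:chain}
\sum_{|A|=k}\PP(\mathcal E_A)\le2^{k-1}.
\end{equation}

Now suppose that $A$ is a component of $H_p$, where $p\le q$ and $H_p$ has no isolated vertex. Then $\mathcal E_A$ holds and $H_q[A]$ is connected. By~\eqref{eq:edge} and Cayley's formula, $H_q[A]$ is connected with probability at most $k^{k-2}q^{k-1}\le\eps^{k-1}$. So the probability in the statement is at most $\eps^{k-1}\sum_{|A|=k}\PP(\mathcal E_A)\le(2\eps)^{k-1}$.
\end{proof}

\subsection{Cuts at later times}

The tail condition enters only through the next lemma.

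\begin{lemma}\label{lem:late}
Suppose that $\lim_{t\to0}g_W(t)/t=0$, and let $0<\eps\le1/4$. There is $\gamma\in(0,1/2)$ such that, whenever $1\le k\le\gamma n$, the probability that some $k$-set $A$ has $N_{\eps/k}(A)=\emptyset$ is at most $\eps^k$.
\end{lemma}

\begin{proof}
Let $\mathcal L(C):=\EE[e^{-Cd_W(X_1)}]=\int_0^\infty e^{-u}g_W(u/C)\,du$. The function $g_W(t)/t$ is bounded on $(0,\infty)$, so dominated convergence gives
\begin{equation}\label{eq:laplace}
C\mathcal L(C)=\int_0^\infty ue^{-u}\,\frac{g_W(u/C)}{u/C}\,du\xrightarrow[C\to\infty]{}0.
\end{equation}
Choose $\gamma\in(0,1/2)$ so that $C\mathcal L(C)\le\eps^2/(4e)$ for all $C\ge\eps/(4\gamma)$.

Put $q:=\eps/k$, fix a $k$-set $A$, and condition only on the types in $A$. The $n-k\ge n/2$ vertices outside $A$ then belong to $N_q(A)$ independently. By~\eqref{eq:edge}, and since $1-e^{-s}\ge s/2$ for $0\le s\le1$, each does so with probability at least
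\begin{equation}\label{eq:r}
\int_0^1\Big(1-e^{-q\sum_{i\in A}W(X_i,y)}\Big)\,dy\ \ge\ \frac q2\sum_{i\in A}d_W(X_i)=:r.
\end{equation}
Averaging over the types in $A$ gives $\PP(N_q(A)=\emptyset)\le\EE[e^{-rn/2}]=\mathcal L(C)^k$, where $C:=\eps n/(4k)\ge\eps/(4\gamma)$. The union bound over $A$ is therefore at most
\[
\Big(\frac{en}{k}\,\mathcal L(C)\Big)^k=\Big(\frac{4e}{\eps}\,C\mathcal L(C)\Big)^k\le\eps^k.\qedhere
\]
\end{proof}

For sets of linear order we use the following known fact, which is proved in the appendix.

\begin{lemma}\label{lem:cut}
Let $W$ be connected and let $\gamma\in(0,1/2)$. For almost every sequence of types there is $\rho>0$ such that, for all large $n$, every $A\subseteq[n]$ with $\gamma n\le|A|\le n/2$ satisfies
\[
\sum_{i\in A}\ \sum_{j\in[n]\setminus A}w_{ij}\ge\rho n^2.
\]
\end{lemma}

\begin{corollary}\label{cor:macro}
Let $W$ be connected, let $\gamma\in(0,1/2)$, and put $p_0:=\frac{\log n}{2n}$. Then a.a.s.\ $H_{p_0}$ has an isolated vertex and $N_{p_0}(A)\ne\emptyset$ for every $A$ with $\gamma n\le|A|\le n/2$.
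\end{corollary}

\begin{proof}
By~\eqref{eq:edge}, $H_{p_0}$ is stochastically dominated by $G(n,p_0)$, which a.a.s.\ has an isolated vertex~\cite{ER}. By~\eqref{eq:edge} and Lemma~\ref{lem:cut}, for almost every sequence of types the conditional probability that the second assertion fails is eventually at most $2^ne^{-\rho p_0n^2}=o(1)$. Bounded convergence removes the conditioning.
\end{proof}

\subsection{Connectivity and the last isolated vertex}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<\eps\le1/4$ and take $\gamma$ from Lemma~\ref{lem:late}. We have $\sum_{k\ge2}(2\eps)^{k-1}+\sum_{k\ge1}\eps^k\le6\eps$. So by Lemmas~\ref{lem:early} and~\ref{lem:late} and Corollary~\ref{cor:macro}, all of the following hold with probability at least $1-6\eps-o(1)$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:1} If $k\ge2$, $p\le\eps/k$ and $H_p$ has no isolated vertex, then $H_p$ has no component of order $k$.
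\item\label{it:2} $N_{\eps/|A|}(A)\ne\emptyset$ whenever $1\le|A|\le\gamma n$.
\item\label{it:3} $H_{p_0}$ has an isolated vertex, and $N_{p_0}(A)\ne\emptyset$ whenever $\gamma n\le|A|\le n/2$.
\end{enumerate}
Assume that they hold and that $n\ge1/\gamma$. Let $T$ be the least $p$ for which $H_p$ has no isolated vertex. By~\ref{it:2} for single vertices, $T$ exists and $T\le\eps$. By~\ref{it:3}, $T>p_0$.

Suppose that $H_T$ is disconnected, and let $A$ be a smallest component, of order $k$. Then $2\le k\le n/2$, and $N_p(A)=\emptyset$ for all $p\le T$. By~\ref{it:1} we have $T>\eps/k$, so~\ref{it:2} forces $k>\gamma n$. This contradicts~\ref{it:3}.

Thus $H_T$ is connected, which means that $\tau_{\mathrm{conn}}(W)=\tau_1(W)<+\infty$. Since $\eps$ was arbitrary, the theorem follows.
\end{proof}

\section{Higher connectivity}\label{sec:K}

This section is not needed for Theorem~\ref{thm:main}. We repeat the three estimates with $|N_p(A)|<K$ in place of $N_p(A)=\emptyset$.

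\begin{proof}[Proof of Theorem~\ref{thm:K}]
Fix $0<\eps\le1/4$. By~\eqref{eq:laplace}, we can choose $\gamma\in(0,1/2)$ so that $C\mathcal L(C)\le\eps^2/(8e)$ for all $C\ge\eps/(8\gamma)$. We claim that the following hold with probability at least $1-(4+2^{K+1})\eps-o(1)$.
\begin{enumerate}[label=(\alph*)]
\item\label{it:a} If $k\ge2$, $p\le\eps/k$ and $\delta(H_p)\ge K$, then $|N_p(A)|\ge K$ for every $k$-set $A$ with $H_p[A]$ connected.
\item\label{it:b} $|N_{\eps/|A|}(A)|\ge K$ whenever $1\le|A|\le\gamma n$.
\item\label{it:c} $H_{p_0}$ has an isolated vertex, and $|N_{p_0}(A)|\ge K$ whenever $\gamma n\le|A|\le n/2$.
\end{enumerate}

For~\ref{it:a}, follow the proof of Lemma~\ref{lem:early}, with $\mathcal E_A$ now the event that, for some $p\le q$, the set of vertices of degree less than $K$ in $H_p^A$ is exactly $A$. The set of vertices of degree less than $K$ in $H_p$ only shrinks, so~\eqref{eq:chain} still holds. Suppose that $A$ and $p$ violate~\ref{it:a}. In $H_p^A$, each vertex of $A$ has degree at most $|N_p(A)|<K$, and every other vertex keeps its degree. So $\mathcal E_A$ holds and $H_q[A]$ is connected. As before, \ref{it:a} fails for a given $k$ with probability at most $(2\eps)^{k-1}$.

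For~\ref{it:b}, fix a $k$-set $A$ with $k\le\gamma n$, and put $q:=\eps/k$ and $Z:=|N_q(A)|$. Given the types in $A$, the variable $Z$ is binomial, with at least $n/2$ trials and success probability at least the number $r$ in~\eqref{eq:r}. With $C:=\eps n/(8k)$, Markov's inequality gives
\[
\PP(Z<K)\le2^K\,\EE[2^{-Z}]\le2^K\,\EE[e^{-rn/4}]=2^K\mathcal L(C)^k.
\]
So~\ref{it:b} fails for a given $k$ with probability at most $2^K\big(\frac{8e}{\eps}C\mathcal L(C)\big)^k\le2^K\eps^k$.

The first part of~\ref{it:c} is in Corollary~\ref{cor:macro}. If the second part fails for $A$, there is a set $S$ disjoint from $A$, with $|S|<K$, such that $H_{p_0}$ has no edge between $A$ and $[n]\setminus(A\cup S)$. By Lemma~\ref{lem:cut}, for large $n$ the weights $w_{ij}$ of these pairs sum to at least $\rho n^2-Kn$. There are at most $3^n$ choices of $(A,S)$. So, for almost every sequence of types, the conditional probability of failure is eventually at most $3^ne^{-p_0(\rho n^2-Kn)}=o(1)$. Bounded convergence, together with summing the bounds for~\ref{it:a} and~\ref{it:b} over $k$, proves the claim.

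Assume~\ref{it:a}--\ref{it:c} with $n$ large, and let $T$ be the least $p$ with $\delta(H_p)\ge K$. By~\ref{it:b} and~\ref{it:c}, $T$ exists and $p_0<T\le\eps$. Suppose that deleting fewer than $K$ vertices disconnects $H_T$, and let $A$ be a smallest component of what remains, of order $k$. Then $k\le n/2$, the graph $H_T[A]$ is connected, and $|N_p(A)|<K$ for all $p\le T$. Also $k\ge2$, since $\delta(H_T)\ge K$. By~\ref{it:a} we have $T>\eps/k$, so~\ref{it:b} forces $k>\gamma n$, contradicting~\ref{it:c}. Hence $H_T$ is $K$-connected, and letting $\eps\to0$ completes the proof.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

\noindent\textbf{The edge-incremental process.}
Hladk\'y and Viswanathan~\cite{HV} proposed a different process, in which each new edge is chosen among the missing pairs with probability proportional to $w_{ij}$, for as long as a missing pair of positive weight exists. They conjectured that, for connected $W$, the hitting times of $K$-connectivity and of minimum degree $K$ a.a.s.\ coincide in it. Their process is obtained from our coupling by taking the $U_{ij}$ to be exponential with mean one and letting $p$ range over $[0,\infty)$. Our proofs use only monotonicity, independence and~\eqref{eq:edge}, all of which remain valid. They therefore establish this conjecture for connected graphons with $g_W(t)/t\to0$. We make no claim without the tail condition.

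\medskip
\noindent\textbf{Location of the transition.}
Our argument shows that two hitting times agree while saying almost nothing about their value. It does not replace the finer analysis in \cite[Section~4.4]{GKP}, and it leaves open the problem posed there of characterizing sharp transitions.

\medskip
\noindent\textbf{Hamiltonicity.}
The hitting time of Hamiltonicity is the subject of \cite[Conjecture~5.2]{GKP}, which we do not settle. The vertices of degree less than two also form a shrinking set, and it would be interesting to know whether an inequality like~\eqref{eq:chain} helps with that problem.

\appendix
\section{Appendix}

Lemma~\ref{lem:cut} is a weighted form of \cite[Theorem~1.10(i)]{Janson} for graphs sampled from $W$; see also~\cite{BBCR} and \cite[Proposition~11]{HV}. The proof below takes a weak limit of the cuts and needs no theory of graph limits. Weak limits of cuts in dense graphs have been used before, for instance in~\cite{BCD}.

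\begin{proof}[Proof of Lemma~\ref{lem:cut}]
We use two strong laws of large numbers. Almost surely, the empirical measures $\lambda_n:=\frac1n\sum_{i\le n}\delta_{X_i}$ converge weakly to $\lambda$. Also, for each bounded Borel function $h$ on $[0,1]^2$, almost surely
\begin{equation}\label{eq:lln}
\frac1{n^2}\sum_{\substack{i,j\in[n]\\ i\ne j}}h(X_i,X_j)\longrightarrow\int_{[0,1]^2}h.
\end{equation}
The latter follows from Hoeffding's inequality for $U$-statistics~\cite[Section~5]{Hoeffding} and the Borel--Cantelli lemma. Fix a sequence of types for which $\lambda_n\to\lambda$ and~\eqref{eq:lln} holds with $h=|W-Q|$ for every polynomial $Q(x,y)$ with rational coefficients.

If no $\rho$ works, then along a subsequence there are sets $A_n\subseteq[n]$ with $\gamma n\le|A_n|\le n/2$ whose cuts have weight $o(n^2)$. Passing to a further subsequence, we may assume that the measures $\frac1n\sum_{i\in A_n}\delta_{X_i}\le\lambda_n$ converge weakly. Their limit is at most $\lambda$, so it has a density $f$ with $0\le f\le1$ and $a:=\int_0^1f\in[\gamma,1/2]$. For every $Q$ as above, weak convergence applied to each monomial gives
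\[
\frac1{n^2}\sum_{i\in A_n}\ \sum_{j\in[n]\setminus A_n}Q(X_i,X_j)\longrightarrow\int_{[0,1]^2}Q(x,y)f(x)\big(1-f(y)\big)\,dx\,dy.
\]
Replacing $Q$ by $W$ changes each side by at most $\|W-Q\|_1+o(1)$, and makes the left side tend to zero. These polynomials are dense in $L^1([0,1]^2)$, so
\[
\int_{[0,1]^2}W(x,y)f(x)\big(1-f(y)\big)\,dx\,dy=0.
\]
Since $\lambda(\{f=1\})\le a\le\lambda(\{f>0\})$, there is a set $B$ of measure $a$ with $\{f=1\}\subseteq B\subseteq\{f>0\}$. On $B\times([0,1]\setminus B)$ we have $f(x)(1-f(y))>0$, so $W$ vanishes almost everywhere there. This contradicts the connectedness of $W$.
\end{proof}

\end{document}
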